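# Fundamental Solutions and Sharp $L^p-L^q$ Estimates for the Klein–Gordon Equation in de Sitter Spacetime with a Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yagdjian and Galstian obtained the fundamental solutions and $L^p-L^q$ estimates for the Klein–Gordon equation in de Sitter spacetime, with the black hole mass set to zero. We treat every subextremal black hole mass and every mass of the field. We give a global formula for the fundamental solution. On slices crossing both horizons we find the exact regularity threshold and the exact exponential rate of the $L^p-L^q$ estimates. We then extend the estimates, with a source term, to the complete expanding slices.

## 0. Introduction and Statement of Results

This paper concerns a scalar field in an expanding universe that contains a black hole. With the Hubble constant equal to $1$, the Schwarzschild–de Sitter metric in $n\ge3$ space dimensions is
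$$g=-f\,d\mathsf t^2+f^{-1}dr^2+r^2d\omega^2,\qquad f=1-2Mr^{2-n}-r^2,\qquad \omega\in S^{n-1}.$$
The field obeys
$$-\Box_g\phi+m^2\phi=F,\qquad m^2\in\mathbb R. \tag{0.1}$$
Throughout,
$$1<p\le2,\qquad \tfrac1p+\tfrac1q=1,\qquad \delta=\tfrac1p-\tfrac1q,\qquad a=\tfrac{n-1}2 .$$

Yagdjian and Galstian [17] set $M=0$ and leave the black hole for later work. They write the fundamental solution as an integral of wave propagators against a kernel. From it they derive $L^p-L^q$ estimates for $m\ge n/2$ and $\frac{n+1}2\delta\le s\le n\delta<s+1$, where our $s$ is their $2s$. With the induced volume on the flat slices, their bound for the contribution of the first datum to $\|\phi(t)\|_{L^q}$ is
$$C(1+t)\,e^{(n/q-a)t}(1-e^{-t})^{s-n\delta}\|\varphi_0\|_{\dot H^{s,p}}. \tag{0.2}$$
Baskin [1] constructed a parametrix on asymptotically de Sitter spaces, and Natário and Sasane [13] proved pointwise decay rates for regular data.

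For $M>0$, exponential decay is known for data in $L^2$-based spaces, with a loss of derivatives. We refer to Bony and Häfner [2], Melrose, Sá Barreto and Vasy [12], Dyatlov [6] and Vasy [15], and to Hintz [9] for the present state of the subject. In Schwarzschild spacetime, Donninger, Schlag and Soffer [5] proved weighted pointwise bounds with a loss of angular derivatives. The effect of focusing on dispersive estimates is studied by Jia and Zhang [10]. We know of no published sharp $L^p-L^q$ estimate for (0.1) with $M>0$ and $p<2$.

Our construction starts from an idea of Casals and Nolan [4] for the Schwarzschild exterior. They divide the metric by $r^2$ and expand the Riemann function of the two-dimensional factor in Bessel functions, following Zauderer (see [7, Sec. 6.4]). Their global formula assumes that this series converges. We use finite sums, and we prove bounds that hold for all times and across the horizons.

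Put $\rho=1/r$ and $W(\rho)=f/r^2=\rho^2-2M\rho^n-1$. We assume that $M>0$ is subextremal, that is, $W$ has two simple positive zeros $\rho_+<\rho_-$. They are the cosmological and the event horizon. The maximum $W_0$ of $W$ is attained at the photon sphere $\rho_0=(nM)^{-1/(n-2)}$. The surface gravities and the Lyapunov exponent of the photon sphere are
$$\kappa_\pm=\tfrac12|W'(\rho_\pm)|,\qquad \lambda=\sqrt{(n-2)W_0}.$$
Define a new time by $dt=d\mathsf t-b(\rho)W^{-1}d\rho$. Then
$$g=r^2(\hat g+d\omega^2),\qquad \hat g=-W\,dt^2-2b\,dt\,d\rho+c\,d\rho^2,\qquad c=(1-b^2)/W .$$
We fix a smooth $b$ with
$$b(\rho_\pm)=\mp1,\qquad b=0\ \text{near }\rho_0,\qquad c>1/W_0\ \text{for }\rho\ne\rho_0,\qquad c=\rho^{-2}\ \text{for small }\rho. \tag{0.3}$$
Thus the slices cross both future horizons, are static near the photon sphere, and are Euclidean for large $r$, as in [17]. An example is $b=\operatorname{sgn}(\rho-\rho_0)\,\chi\sqrt{1-c_1W}$. Here $c_1>1/W_0$ equals $\rho^{-2}$ for small $\rho$, and the cutoff $\chi$ vanishes near $\{c_1W\ge1\}$ and equals $1$ near $\{W\le0\}$.

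The metric $\hat g$ is smooth on $\mathcal Q=\mathbb R_t\times(0,\infty)_\rho$. Let $\mathcal N=(-\Delta_\omega+(n-2)^2/4)^{1/2}$. Its eigenvalues are $\nu=\ell+\frac{n-2}2$, $\ell=0,1,\dots$

**Theorem 0.1.** *Each point $z$ of the causal future $J^+(z')\subset\mathcal Q$ is joined to $z'$ by exactly one causal geodesic. Let $\sigma$ be its length. The forward fundamental solution of (0.1) vanishes for $z\notin J^+(z')$, and otherwise*
$$\mathcal E_+(z,\omega;z',\omega')=\frac1{\pi(rr')^{a}}\int_0^\sigma\frac{U(z,z',\theta)}{\sqrt{\sigma^2-\theta^2}}\,\cos(\theta\mathcal N)(\omega,\omega')\,d\theta. \tag{0.4}$$
*The function $U$ is smooth in $(z,\theta)$ up to $\theta=\sigma$. There it has the expansion $\sum_k\frac{4^kk!}{(2k)!}U_k(\sigma^2-\theta^2)^k$, with $U_k$ given by (1.5).*

*For $M=0$ the same holds in the region $r>1$, and*
$$\frac{U}{\sqrt{\sigma^2-\theta^2}}=\sqrt{rr'}\;\frac{\cos\big(\mathsf d\sqrt{m^2-n^2/4}\big)}{\sinh\mathsf d},\qquad \cosh\mathsf d=1+rr'(\cos\theta-\cos\sigma).$$

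For $M=0$ a translation moves any point into $r>1$, so (0.4) contains the forward fundamental solution of [17] in another form. The backward one is obtained by exchanging the two points.

Next fix any $0<r_1<1/\rho_-$ and $r_2>1/\rho_+$, and let $\Sigma=\{r_1<r<r_2\}\subset\mathbb R^n$. The Cauchy data are $\varphi_0=\phi|_{t=0}$ and the unit normal derivative $\varphi_1$. Put
$$\|\varphi\|_{s,p}=\|\varphi_0\|_{H^{s,p}}+\|\varphi_1\|_{H^{s-1,p}}.$$
For $F=0$, the data on $\Sigma$ determine $\phi(t)$ on $\Sigma$ for $t>0$. Let $\mathcal A(t)\le\infty$ be the best constant in
$$\|\phi(t)\|_{L^q(\Sigma)}\le\mathcal A(t)\|\varphi\|_{s,p}.$$

Let $\gamma_0$ be the decay rate of smooth solutions. This is the supremum of all $\gamma$ such that $\|\phi(t)\|_{L^2(\Sigma)}\le Ce^{-\gamma t}\|\varphi\|_{K,2}$ for some $C$ and $K$. For $n=3$ and $m>0$ it is the resonance gap, which is positive [6, 15]. We do not use this fact. Our main result is the following.

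**Theorem 0.2.** *Let $s>0$.*

*(a) $\mathcal A(t)$ is finite for all $t>0$ if and only if $s\ge(n-\frac12)\delta$.*

*(b) For every such $s$, including the endpoint, $\limsup_{t\to\infty}t^{-1}\log\mathcal A(t)=-\gamma_*$, where*
$$\gamma_*=\min\Big\{\gamma_0,\ \ \kappa_+\Big(s-\frac1p\Big),\ \ \kappa_-\Big(s-\frac1p\Big),\ \ \lambda\Big(s-\frac{n\delta}2\Big)\Big\}.$$

So any black hole, however small, destroys the part $s<(n-\frac12)\delta$ of the range in (0.2). The last term of $\gamma_*$ does not follow by interpolation between $p=2$ and $p=1$, which gives only $\lambda(s-(n-1)\delta)$.

The counterpart of (0.2) on the complete slices is as follows. Put
$$\beta=\min\Big\{a,\ \frac n2-\operatorname{Re}\sqrt{\frac{n^2}4-m^2}\Big\},\qquad \gamma_\infty=\min\Big\{\gamma_*,\ \beta-\frac nq\Big\}.$$

**Theorem 0.3.** *Let $s>0$, $s\ge(n-\frac12)\delta$ and $\gamma<\gamma_\infty$. Put $\mathsf k(t)=e^{-\gamma t}(1-e^{-t})^{-(n\delta-s)_+}$. With all norms taken on $\{r>r_1\}\subset\mathbb R^n$,*
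$$\|\phi(t)\|_{L^q}\le C\,\mathsf k(t)\|\varphi\|_{s,p}+C\int_0^t\mathsf k(t-t')\|F(t')\|_{H^{s-1,p}}\,dt',\qquad t>0.$$
*If $m^2\le(n^2-1)/4$, or if $\gamma_\infty=\gamma_*$, the estimate is false for every $\gamma>\gamma_\infty$.*

In the remaining case $\gamma_\infty=a-n/q$ is the exponent in (0.2). We do not claim that it is optimal there.

Section 1 expands the Riemann function, and Section 2 proves Theorem 0.1. Section 3 describes $\sigma$ at large times. Sections 4 and 5 treat low and high angular momenta. Theorems 0.2 and 0.3 are proved in Sections 6 and 7.

## 1. The Riemann Function

For $u=r^a\phi$, equation (0.1) reads $(P+\mathcal N^2)u=r^{a+2}F$, where
$$P=-\Box_{\hat g}+V=c\,\partial_t^2+(2b\,\partial_\rho+b')\partial_t-\partial_\rho W\partial_\rho+V,$$
$$V=-\tfrac14+2a^2M\rho^{n-2}+\big(m^2-\tfrac{n^2-1}4\big)\rho^{-2}.$$
The volume element of $\hat g$ is $dt\,d\rho$. The characteristic speeds are $v_\pm=(b\pm1)/c$. The function $v_\pm$ vanishes only at $\rho_\pm$, and $v_\pm'(\rho_\pm)=\kappa_\pm$. Hence there are smooth functions $h_\pm(\rho)$ with
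$$v_\pm h_\pm'=\kappa_\pm h_\pm,\qquad h_\pm'>0. \tag{1.1}$$
The functions $e^{-\kappa_\pm t}h_\pm(\rho)$ are global null coordinates. Past-directed causal curves from a point stay in a compact range of $\rho$, so $\mathcal Q$ is globally hyperbolic.

Consider a causal geodesic of length $\sigma$ from $z'=(t',\rho')$ to $z=(t,\rho)$, with affine parameter $\theta\in[0,1]$. Put $\Gamma=\sigma^2$. Since $\operatorname{Hess}\rho=\frac12W'\hat g$, its $\rho$-component $\varrho$ solves
$$\varrho''=\Gamma(nM\varrho^{n-1}-\varrho),\qquad \varrho(0)=\rho',\quad\varrho(1)=\rho. \tag{1.2}$$
The Jacobi operator is the linearization $\mathcal L=-\partial_\theta^2+\Gamma(n(n-1)M\varrho^{n-2}-1)$. By (1.2),
$$\varrho\,\mathcal L(\varrho Y)=-(\varrho^2Y')'+n(n-2)M\Gamma\varrho^nY. \tag{1.3}$$
Let $\mathcal Lj=0$, $j(0)=0$, $j'(0)=1$. By (1.3), $j>0$ on $(0,1]$. We put $D=j(1)$ and $\mu=j'(1)/j(1)$.

**Lemma 1.1.** *The map $\exp_{z'}$ is a diffeomorphism from the future causal vectors in its domain onto $J^+(z')$. The function $\Gamma$ is smooth up to the light cone, and in the variable $z$*
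$$\operatorname{Hess}\sigma=-\frac\mu\sigma(\hat g+d\sigma\otimes d\sigma),\qquad \operatorname{Hess}\Gamma=-2\mu\hat g-\frac{\mu-1}{2\Gamma}\,d\Gamma\otimes d\Gamma. \tag{1.4}$$

**Proof.** The Jacobian of $\exp_{z'}$ is $D>0$. On causal vectors the map is proper, by global hyperbolicity. It sends the two null rays bijectively onto $\partial J^+(z')$. On timelike vectors it is therefore a covering of the interior of $J^+(z')$, which is simply connected. Formula (1.4) is the usual expression of the Hessian through the Jacobi field. $\square$

Fix $0<\rho_2<\rho_+$ and $\rho_1>\rho_-$. A function on
$$0<\rho\le\rho_1,\qquad\rho_2\le\rho'\le\rho_1,\qquad\Gamma\ge0$$
is called *tame* if it and each of its derivatives are bounded by a polynomial in $\Gamma$.

**Lemma 1.2.** *Problem (1.2) has exactly one positive solution. This solution and its $\theta$-derivatives are tame, uniformly in $\theta$. So are $\mu$, $(\mu-1)/\Gamma$ and $\log D$.*

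**Proof.** The constants $\min(\rho,\rho_2)$ and $\rho_1$ are a subsolution and a supersolution, so a solution exists between them. Two positive solutions satisfy
$$\big(\varrho_2^2(\varrho_1/\varrho_2)'\big)'=nM\Gamma\varrho_1\varrho_2(\varrho_1^{n-2}-\varrho_2^{n-2}).$$
Their ratio thus has no maximum above $1$, and they coincide.

The solution is concave where $\varrho<\rho_0$. Therefore $\varrho(\theta')\ge\min(\rho_2,\varrho(\theta))$ for $\theta'\le\theta$. By (1.3), the Dirichlet Green function of $\mathcal L$ lies between $0$ and
$$\varrho(\theta)\varrho(\theta')\int_0^{\min(\theta,\theta')}\varrho^{-2}\le(\rho_1/\rho_2)^2.$$
So $\mathcal L^{-1}$ is uniformly bounded on $C[0,1]$. Repeated differentiation of (1.2) shows that $\varrho$ is tame.

Finally, $\mu=\partial_\theta\partial_\rho\varrho|_{\theta=1}$ equals $1$ at $\Gamma=0$, and
$$\log D=\int_0^1\big(\mu(\varrho(\theta),\rho',\theta^2\Gamma)-1\big)\frac{d\theta}\theta.\qquad\square$$

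Let $R_\nu(z,z')$ be the forward fundamental solution of $P+\nu^2$. In $J^+(z')$ it is half the Riemann function. For $k\ge-1$, put $F_k=(2\sigma/\nu)^kJ_k(\nu\sigma)$ in $J^+(z')$ and $F_k=0$ elsewhere. As functions of $\Gamma$, they satisfy $F_k'=F_{k-1}$ for $k\ge1$, while $F_0'$ is $F_{-1}$ plus the Dirac mass at $\Gamma=0$. Define
$$U_0=D^{-1/2},\qquad U_k=-\frac{D^{-1/2}}4\int_0^1\theta^{k-1}\big(D^{1/2}PU_{k-1}\big)(\varrho(\theta),\rho',\theta^2\Gamma)\,d\theta. \tag{1.5}$$

**Proposition 1.3.** *The sum $R^N_\nu=\frac12\sum_{k=0}^NU_kF_k$ satisfies*
$$(P+\nu^2)R^N_\nu=\delta_{z'}+\tfrac12(PU_N)F_N. \tag{1.6}$$
*If $V$ is replaced by a function smooth on $[0,\rho_1]$, then each $D^{1/2}U_k$ is tame.*

**Proof.** By (1.4), on functions of $(\rho,\rho',\Gamma)$,
$$\Box_{\hat g}=\partial_\rho W\partial_\rho-4\varrho'(1)\partial_\rho\partial_\Gamma-4\Gamma\partial_\Gamma^2-2(1+\mu)\partial_\Gamma.$$
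The coefficients are tame, which gives the last claim.

Bessel's equation reads $4\Gamma F_k''+4(1-k)F_k'+\nu^2F_k=0$. Hence, away from $z'$,
$$(P+\nu^2)(U_kF_k)=4D^{-1/2}\big[(\theta\partial_\theta+k)(D^{1/2}U_k)\big]F_k'+(PU_k)F_k,$$
where $\theta\partial_\theta$ acts along the geodesics from $z'$. By (1.5) the sum telescopes. At the vertex $R_\nu^N$ equals $\frac12$, and this produces $\delta_{z'}$ as in Hadamard's construction [7, Ch. 6]. $\square$

## 2. Proof of Theorem 0.1

Let $G$ be the forward fundamental solution of $P-\partial_\theta^2$ on $\mathcal Q\times\mathbb R_\theta$ with pole $(z',0)$. It is even in $\theta$ and supported in $|\theta|\le\sigma$, and $R_\nu=\int G\cos\nu\theta\,d\theta$. Poisson's integral gives
$$F_k=\frac{4^kk!}{\pi(2k)!}\int(\Gamma-\theta^2)_+^{k-1/2}\cos\nu\theta\,d\theta.$$
Since (1.6) holds for all real $\nu$, the difference
$$G-\frac1{2\pi}\sum_{k\le N}\frac{4^kk!}{(2k)!}U_k(\Gamma-\theta^2)_+^{k-1/2}$$
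solves a wave equation whose source is $C^{N-1}$ and supported in the forward cone. For large $N$ it is as smooth as we please, and it vanishes outside the cone. Hence $U=2\pi\sqrt{\Gamma-\theta^2}\,G$ is smooth up to the cone and has the stated expansion.

The volume element of $g$ is $r^{2a+2}dt\,d\rho\,d\omega$. So $\mathcal E_+$ is $(rr')^{-a}$ times the kernel of $R_{\mathcal N}$, which is (0.4).

For $M=0$ the region $r>1$ is globally hyperbolic, and (1.3), Lemma 1.1 and (1.6) hold there. The metric $r^2(\hat g+d\theta^2)$ is locally that of three-dimensional de Sitter space. The substitution of Section 1, with $n=2$, turns its Klein–Gordon operator with squared mass $1+m^2-n^2/4$ into $P-\partial_\theta^2$. The fundamental solution of that Klein–Gordon operator is
$$\frac{\cos(\mathsf d\sqrt{m^2-n^2/4})}{2\pi\sinh\mathsf d},$$
where $\mathsf d$ is the proper time. In the hyperboloid model, $\cosh\mathsf d-rr'\cos\theta$ is independent of $\theta$, and $\mathsf d=0$ at $\theta=\sigma<\pi/2$. This gives the last formula. $\square$

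## 3. Some Properties of the Function $\sigma$

In Sections 3–6 we alter $b$ and $V$ in $\rho<\rho_2$ so that $b$, $V$ and $c>1/W_0$ are smooth up to $\rho=0$. This does not affect solutions in $\rho\ge\rho_2$.

Let $t\ge t_0$, where $t_0>0$ is small and fixed. The source point is $z'=(0,y)$ with $\rho_2\le y\le\rho_1$. The point $z=z(x)$ runs over a *section*, which is a spacelike curve of one of two kinds:

- **(A)** $z(x)=(t,x)$, $\rho_2\le x\le\rho_1$.
- **(B)** $z(x)=(t+x,\rho(x))$, with $x$ in a subinterval of $[0,1]$. Here $0<\rho(x)\le\rho_2$, $|d\rho/dx|$ is below a small constant, and the higher derivatives obey fixed bounds.

Kind (B) is needed only in Section 7. We write $X\lessapprox Y$ for $X\le C(1+t)^CY$. The symbols $\lesssim$ and $\approx$ involve constants only. Put
$$\tau=\min(\sigma,1),\qquad d=\min_\pm\big(|y-\rho_\pm|+e^{-\kappa_\pm t}\big)=:e^{-\kappa t_1},\qquad Q=e^{\lambda(t-t_1)},$$
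where $\kappa=\kappa_\pm$ belongs to the minimizing sign. Then $-C\le t_1\le t$.

A dot denotes the derivative in the proper time $\varsigma\in[0,\sigma]$. The energy $E=W\dot t+b\dot\varrho$ is conserved, and $E^2=\dot\varrho^2+W$.

**Lemma 3.1.** *We have $\sigma D\approx\tau e^{\sqrt{n-2}\,\sigma}$. If $\sigma\ge1$, then for a fixed $\epsilon>0$*
$$|\varrho-\rho_0|+|\dot\varrho|\lesssim e^{-\epsilon\varsigma}+e^{-\epsilon(\sigma-\varsigma)}. \tag{3.1}$$

**Proof.** The part of the geodesic with $\varrho<\rho_2$ is a final segment. Its length is bounded, since $\dot\varrho^2\ge-W(\rho_2)$ there. On the rest, $\ddot\varrho=\alpha(\varsigma)(\varrho-\rho_0)$ with $\alpha\ge\epsilon^2$. The maximum principle bounds $\varrho-\rho_0$, and interpolation on unit intervals bounds $\dot\varrho$.

Let $J=\sigma j=\varrho Y$, so that $J(\sigma)=\sigma D$. By (1.3), $\varrho^2\dot Y$ is positive and increasing. On a final segment of bounded length $l$ we have $|\dot\varrho|\lesssim1/l$. Hence
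$$J(\sigma)\ge(\varrho^2\dot Y)(\sigma-l)\cdot\varrho(\sigma)\int_{\sigma-l}^\sigma\varrho^{-2}\,d\varsigma\gtrsim l\,(\varrho^2\dot Y)(\sigma-l). \tag{3.2}$$
With $l=\sigma$ and Gronwall's inequality, this settles bounded $\sigma$.

For large $\sigma$, choose $l\approx1$ so that $\varrho\ge\rho_2$ on $[0,\sigma-l]$. The positive function $k=\dot Y/Y$ satisfies
$$\dot k=(n-2)(\varrho/\rho_0)^{n-2}-2k\dot\varrho/\varrho-k^2. \tag{3.3}$$
So $k\approx1$ at the end of any unit interval on which $\varrho\ge\rho_2$. Put $k_0=\sqrt{n-2}$ and $Z=\varrho^2(k-k_0)$. Then
$$\dot Z=-(k+k_0)Z+O(|\varrho-\rho_0|+|\dot\varrho|).$$
By (3.1), $\int_1^{\sigma-l}|k-k_0|\lesssim1$. Thus $Y\approx\dot Y\approx e^{k_0\sigma}$ at $\sigma-l$. Now apply (3.2) and Gronwall's inequality. $\square$

The next lemma expresses the red shift. The geodesic spends the time $t_1$ near a horizon and the time $t-t_1$ near the photon sphere, up to bounded errors.

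**Lemma 3.2.** *We have*
$$\dot t(\sigma)\approx\frac1\tau,\qquad\dot t(0)\approx\frac1{d\tau},\qquad\sigma=\sqrt{W_0}\,(t-t_1)+O(1),\qquad\sigma D\approx\tau Q.$$

**Proof.** A bounded change of $t$ is harmless, so let $z$ have time $t$. Parametrize the geodesic by the time $t'\in[0,t]$. For $\eta=c\dot\varrho-b\dot t$ we have $\dot t=\sqrt{c+\eta^2}$. The pair $(\varrho,\eta)$ follows the Hamiltonian flow of
$$E=\big(b\eta+\sqrt{c+\eta^2}\big)/c. \tag{3.4}$$
For $\pm\eta\ge1$ this is $v_\pm\eta+O(1/|\eta|)$. Using (1.1) we get
$$\frac d{dt'}\log\frac{|\eta|}{h_\pm'(\varrho)}=-\kappa_\pm+O(\eta^{-2}),\qquad\frac d{dt'}h_\pm(\varrho)=\kappa_\pm h_\pm(\varrho)+O(\eta^{-2}). \tag{3.5}$$

So $|\eta|/h'_\pm$ exceeds a large constant only on an initial interval, of length $t_*\in[0,t]$. There $\eta$ has one sign and $\int\eta^{-2}dt'\lesssim1$. Hence $\dot t$ is comparable to a constant multiple of $e^{-\kappa_\pm t'}$ on this interval, and $\dot t\approx1$ afterwards. Since $\sigma=\int dt'/\dot t$, we obtain
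$$\dot t(\sigma)\approx1/\tau,\qquad \dot t(0)\approx e^{\kappa_\pm t_*}/\tau.$$
The initial interval has bounded proper length. After it, $|\dot t-W_0^{-1/2}|\lesssim|\varrho-\rho_0|+|\dot\varrho|$. So (3.1) gives $\sigma=\sqrt{W_0}(t-t_*)+O(1)$.

It remains to show that $d\approx e^{-\kappa_\pm t_*}$. The second equation in (3.5) gives $|y-\rho_\pm|\lesssim e^{-\kappa_\pm t_*}$ for the sign of $\eta$. Conversely, for both signs,
$$|y-\rho_\pm|+e^{-\kappa_\pm t}\gtrsim e^{-\kappa_\pm t_*}.$$
This is clear if $t-t_*$ is bounded. Otherwise $\varrho$ is close to $\rho_0$ at a time $t_*+O(1)$, by (3.1). The monotonicity of the null coordinates along the geodesic then gives $|h_\pm(y)|\gtrsim e^{-\kappa_\pm t_*}$. Hence $t_*=t_1+O(1)$, and Lemma 3.1 gives the last claim. $\square$

In expressions such as $(d\,\partial_y)^i$, the factors $d$ and $\tau$ are treated as constants.

**Proposition 3.3.** *There are $\tau_0,\sigma_0>0$ such that for all $i$:*

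1. *$|\partial_x^i\Gamma|+|(d\,\partial_y)^i\Gamma|+|(d\,\partial_y)^i\Gamma_t|\lessapprox1$.*
2. *$|\sigma_x|+d|\sigma_y|\lesssim1/\tau$. If $\sigma\le\tau_0$, then $|\Gamma_x|\approx1$. If $\min(\sigma,d)\le\tau_0$, then $d|\Gamma_y|\approx1+\sigma$.*
3. *$|\sigma_{xy}|\approx(d\tau^3Q)^{-1}$ and $|(d\tau^2\partial_y)^i\sigma_{xy}|\lessapprox(d\tau^3Q)^{-1}$.*
4. *If $\sigma\ge\sigma_0$, then $|\sigma_x|+|\sigma_{xx}|\gtrsim1$ and $d|\sigma_y|+d^2|\sigma_{yy}|\gtrsim1$. Moreover $d|\sigma_y|\approx1$ for $y$ outside a small fixed neighbourhood of $\rho_0$.*

**Proof.** At each endpoint the gradient of $\sigma$ is the unit tangent of the geodesic, up to sign. By Lemma 3.2,
$$w:=\big(\hat g(z_x,z_x)+\sigma_x^2\big)^{1/2}\approx\frac1\tau,\qquad w':=\big(c(y)+\sigma_y^2\big)^{1/2}\approx\frac1{d\tau}.$$
This gives (2). Lemma 3.2 also gives (1) for first derivatives. The higher ones follow by induction from (1.4), applied at either endpoint, and Lemma 1.2. At the initial point we use $\Gamma_{t'}=-\Gamma_t$, so that $(\Gamma,d\,\Gamma_y,\Gamma_t)$ satisfies a closed system for the derivative $d\,\partial_y$.

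Moving one endpoint normally to the geodesic turns the tangent at the other endpoint at the rate $1/J(\sigma)$. Therefore
$$|\sigma_{xy}|=\frac{ww'}{\sigma D}.$$
This gives the first part of (3). It also expresses $d\tau^2\partial_y(\tau\sigma_x)$ through $\tau\sigma_x$, $d\tau\sigma_y$ and $\tau/(\sigma D)$. Induction and the tameness of $\log D$ give the second part.

For (4), note that $E\to\sqrt{W_0}$ uniformly as $\sigma\to\infty$, by (3.1) at the midpoint. On a section (B), $\sigma_x=E-\eta\,d\rho/dx\gtrsim1$. On a section (A), $\sigma_x=-\eta$, and $E=c^{-1/2}+O(|\eta|)$ by (3.4). Away from $\rho_0$, condition (0.3) then forces $|\eta|\gtrsim1$.

Near $\rho_0$ we have $b=0$, and (1.4) gives
$$\sigma_{xx}=-(k+\dot\varrho/\varrho)w^2+O(|\sigma_x|).$$
Here $k\approx1$ by (3.3), and $\dot\varrho=-W\sigma_x$. So $|\sigma_{xx}|\gtrsim1$ when $\sigma_x$ is small. The same argument on the reversed geodesic treats $y$ when $d>\tau_0$, and (2) treats $d\le\tau_0$. $\square$

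**Corollary 3.4.** *For $i,j\le1$ and large $N$,*
$$|\partial_t^i\partial_y^j(R_\nu-R^N_\nu)|\le C_N\nu^{2-N}e^{Ct},$$
*where $C$ does not depend on $N$ or $\nu$.*

**Proof.** Both characteristics leave $I=(0,\rho_1)$ at both ends. So the energy $\int_I(|u_t|^2+|u_\rho|^2+\nu^2|u|^2)\,d\rho$ obeys Gronwall's inequality, uniformly in $\nu\ge\frac12$. Apply it to the derivatives of $R_\nu-R_\nu^N$, which have zero data. By (1.6) and Proposition 3.3(1), their sources are $\lessapprox d^{-1}\nu^{2-N}$. For times below $t_0$ this bound holds by compactness. The energy controls the supremum norm. $\square$

## 4. $L^p-L^q$ Estimates: Low Angular Momenta

Here we allow a polynomial loss in $\nu$. For $p=2$ the threshold $\kappa_\pm(s-\frac12)$ is familiar from [15, 16]. The splitting of the generator below follows the method of [8].

**Proposition 4.1.** *Let $s>\delta$ and $\gamma<\min\{\gamma_0,\kappa_\pm(s-1/p)\}$. On every section, a solution of $(P+\nu^2)u=0$ satisfies*
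$$\|u\|_{L^q}\le C(1+\nu)^Ce^{-\gamma t}\big(\|u(0)\|_{H^{s,p}(I)}+\|u_t(0)\|_{H^{s-1,p}(I)}\big).$$

**Proof.** Let $\mathcal H^l=H^l(I)\times H^{l-1}(I)$. Choose $l\in(\delta/2,\,s-\delta/2)$ with $l-\frac12\notin\mathbb Z$ and $\gamma<\gamma':=\min_\pm\kappa_\pm(l-\frac12)$. Then $H^{s,p}\times H^{s-1,p}\subset\mathcal H^l$ and $H^l\subset L^q$. Let $S(t)$ and $S_0(t)$ be the solution operators of $P+\nu^2$ and $\Box_{\hat g}$, acting on $(u,u_t)$.

*The free equation.* Free waves have the form $\sum_\pm f_\pm(e^{-\kappa_\pm t}h_\pm(\rho))$. Data in $\mathcal H^l$ correspond to $f_\pm\in H^l$, unique up to opposite constants.

Let $\Pi$ replace $f_\pm$ by their Taylor polynomials at $0$ of degree less than $l-\frac12$. This projection has finite rank and smooth range, and it commutes with $S_0$. If the Taylor polynomial of $f$ vanishes, scaling and Hardy's inequality give
$$\|f(\epsilon\,\cdot)\|_{H^l}\lesssim\epsilon^{l-1/2}\|f\|_{H^l},\qquad0<\epsilon\le1.$$
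In $H^{l+j}$ the additional Taylor terms decay at least as fast. Hence, for large $C_1$, the semigroup $S_1(t)=S_0(t)e^{-C_1t\Pi}$ is $O(e^{-\gamma't})$ on every $\mathcal H^{l+j}$, $j=0,1,\dots$

*Smooth data.* The semigroup $S_0$ is bounded on $\mathcal H^j$ for integers $j\ge1$. The energy estimate and Duhamel's formula give, by induction,
$$\|S(t)\|_{\mathcal H^j\to\mathcal H^j}\le C_j(1+\nu)^{2j}e^{C_0t},$$
with $C_0$ independent of $j$. Interpolate this with the $L^2$ decay of $u$ and $u_t$ given by the definition of $\gamma_0$. We obtain decay at any rate below $\gamma_0$, in any fixed Sobolev norm, over the interval that defines $\Sigma$. After a bounded time, all of $I$ lies in the domain of dependence of that interval. Thus, for large $N$,
$$\|S(t)\|_{\mathcal H^{l+N}\to\mathcal H^l}\lesssim(1+\nu)^Ce^{-\gamma t}.$$
This also shows that $\gamma_0$ does not depend on $r_1,r_2$.

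*General data.* The generators of $S$ and $S_1$ differ by
$$\mathcal K(u_0,u_1)=C_1\Pi(u_0,u_1)-\big(0,\,c^{-1}(\nu^2+V)u_0\big).$$
This operator maps $\mathcal H^{l+j}$ to $\mathcal H^{l+j+1}$ with norm $O(1+\nu^2)$. With convolutions in time,
$$S=\sum_{j<N}S_1*(\mathcal KS_1)^{*j}+S*(\mathcal KS_1)^{*N}.$$
Therefore $\|S(t)\|_{\mathcal H^l\to\mathcal H^l}\lesssim(1+\nu)^Ce^{-\gamma t}$, which settles sections (A).

On a section (B), write $u$ as the free wave with the same data at time $t$ plus a Duhamel term. The free wave is bounded in $L^q$ by its explicit form. The Duhamel term is bounded pointwise by $C(1+\nu^2)\sup_{[t,t+1]}\|u\|_{L^2(I)}$. $\square$

## 5. $L^p-L^q$ Estimates: High Angular Momenta

In this section $s>0$, $s\ge(n-\frac12)\delta$ and $\vartheta=\min\{\frac12,\,s-\frac{n\delta}2\}$. We use the standard Littlewood–Paley, smooth multiplier and Bernstein inequalities on $\mathbb R\times S^{n-1}$. For $\chi$ in a bounded subset of $C_0^\infty(0,\infty)$ we also use
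$$|\chi(\mathcal N/L)e^{i\theta\mathcal N}(\omega,\omega')|\lesssim L^{n-1}\big(1+L\operatorname{dist}(\theta,\pi\mathbb Z)\big)^{-\frac{n-2}2}. \tag{5.1}$$
For $|\theta|\le\pi/2$ this is the usual dispersive estimate [14]. It extends to all $\theta$ because $e^{i\pi\mathcal N}$ is a unimodular multiple of the antipodal map.

Fix a section, and an interval of $y$ of length $\approx d$ on which $d$ and $Q$ are constant up to bounded factors. Put
$$T_k[A]\psi(x)=\int A(x,y)\,F_k|_{\nu=\mathcal N}\,\chi(\mathcal N/L)\psi(y)\,dy,$$
where $A$ is supported in this interval.

We call $A$ an *amplitude* if $|(d\,\partial_y)^iA|\lessapprox Q^{-1/2}$ for all $i$. Now let $\tau\in[1/L,1]$ be a number. We call $A$ a *$\tau$-amplitude* if $|(d\tau^2\partial_y)^iA|\lessapprox Q^{-1/2}$ and $\min(\sigma,1)\approx\tau$ on its support. For $\tau\approx1/L$ we require only $\sigma\lesssim\tau$ on the support. Cutoffs in $\Gamma/\tau^2$ split an amplitude into $\tau$-amplitudes with dyadic $\tau$.

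**Lemma 5.1.** *Let $B=d^{1/q}L^{s-1}Q^{-\vartheta}$. For a $\tau$-amplitude and $k\ge-1$,*
$$\|T_k[A]\|_{L^p\to L^q}\lessapprox B\,(\tau/L)^k\,\tau^{1-3\delta/2}.$$

**Proof.** Write $T=T_k[A]$ and $\alpha=(\tau/L)^k(L\tau Q)^{-1/2}$. Then $|AF_k|\lessapprox\alpha$. We claim that
$$\|T\|_{L^1\to L^\infty}\lessapprox\alpha L^{n-1},\qquad\|T\|_{L^2\to L^2}\lessapprox\alpha\,(d\tau^3Q/L)^{1/2}. \tag{5.2}$$
The first bound follows by summing the kernels of the spectral projections.

For the second, fix $\nu\approx L$. By Proposition 3.3(2), the support is covered by rectangles of size $\approx\tau^2\times d\tau^2$, with boundedly many meeting each row and column. Indeed, the causal points of a row or column form an interval. The function $\Gamma$ is monotone on each component of $\{\sigma\le\tau_0\}$, so there are at most two such components.

It therefore suffices to treat one rectangle. If $\tau\approx1/L$, Schur's test applies. Otherwise take the rectangles so small that $\min(\sigma,1)\approx\tau$ on them, and write
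$$J_k(\nu\sigma)=(\nu\sigma)^{-1/2}\sum_\pm e^{\pm i\nu\sigma}m_\pm(\nu\sigma),$$
with symbols $m_\pm$ of order $0$. Rescale to the unit square and put $\mathsf L=L\tau/Q$. By Proposition 3.3(3), the mixed derivative of the phase has size $\mathsf L$, and its $y$-derivatives are $\lessapprox\mathsf L$. Two integrations by parts in $y$ bound the kernel of $TT^*$ by $\lessapprox\alpha^2(1+\mathsf L|x-\bar x|)^{-2}$. Schur's test and scaling back prove (5.2).

If $Q\lesssim1$, interpolation in (5.2) gives
$$\|T\|_{L^p\to L^q}\lessapprox(\tau/L)^k\,d^{1/q}L^{(n-\frac12)\delta-1}\tau^{1-3\delta/2},$$
which suffices.

If $Q$ is large, then $\sigma\ge\sigma_0$ and $\tau\approx1$ on the support. For dyadic $1\le X\le Q$, let $T_X$ be the part of $T$ where
$$X\le1+L\operatorname{dist}(\sigma,\pi\mathbb Z)<2X.$$
By Proposition 3.3(1),(4) and van der Corput's sublevel estimate, this set has measure $\lessapprox(X/L)^{1/2}$ in $x$ and $\lessapprox d(X/L)^{1/2}$ in $y$. So (5.1) and Schur's test give
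$$\|T_X\|_{L^1\to L^\infty}\lessapprox\alpha L^{n-1}X^{-\frac{n-2}2},\qquad\|T_X\|_{L^2\to L^2}\lessapprox\alpha\,(dX/L)^{1/2}.$$
By (5.1) and (5.2), the rest $T-\sum T_X$ obeys both bounds with $X=Q$.

There are $O(1+t)$ pieces, and each vanishes unless $X\lesssim L$. Interpolation bounds each piece by
$$L^{-k}d^{1/q}L^{(n-\frac12)\delta-1}Q^{-\frac12}X^{\frac1q-\frac{n-2}2\delta}\lesssim L^{-k}d^{1/q}L^{s-1}Q^{-\frac12}X^{\frac12-(s-\frac{n\delta}2)}\lesssim L^{-k}B.\qquad\square$$

**Proposition 5.2.** *Fix $\varepsilon>0$, and let $L\ge4\tau_0^{-1}e^{\varepsilon t}$. For an amplitude $A$ and $k\ge0$,*
$$\|T_k[A]\psi\|_{L^q}\lessapprox d^{\,s-1/p}Q^{-\vartheta}\|\psi\|_{H^{s-1,p}}. \tag{5.3}$$
*If $F_k$ is replaced by the distribution $F_0'$, the same holds with $\|\psi\|_{H^{s,p}}$.*

**Proof.** We may assume that $\psi$ has angular frequency $\approx L$. Split it into pieces $\psi_\Lambda$ of dyadic $y$-frequency $\Lambda\ge L$, where $\psi_L$ contains all lower frequencies. Then $\|\psi_\Lambda\|_{L^p}\lesssim\Lambda^{1-s}\|\psi\|_{H^{s-1,p}}$. Put $\Omega=\Lambda d/L\ge d$. We claim that, for every $N$,
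$$\|T_k[A]\psi_\Lambda\|_{L^q}\lessapprox B\,\|\psi_\Lambda\|_{L^p}\begin{cases}\Omega^N,&\Omega\le1,\\ \Omega^{3\delta/2-1}\log(2+\Omega),&\Omega\ge1.\end{cases} \tag{5.4}$$
Since $s>3\delta/2$, summation over $\Lambda$ then gives the factor $B(L/d)^{1-s}=d^{s-1/p}Q^{-\vartheta}$, as in (5.3).

*Small $\Omega$.* Here $d\le\tau_0$, so $d|\Gamma_y|\gtrsim1$. Integrate by parts $N$ times using
$$F_k=\Gamma_y^{-1}\partial_yF_{k+1}. \tag{5.5}$$
There are no boundary terms, because $F_{k+1}$ vanishes on the cone. Now split dyadically in $\tau$ and apply Lemma 5.1. The result is $B(\Omega+1/L)^N$. Since $\Omega\gtrsim e^{-\kappa t}$, we have $1/L\lesssim\Omega^{\varepsilon/\kappa}$. As $N$ is arbitrary, (5.4) follows.

*The case $\Omega\gtrsim1$.* Put $\tau_*=\max\{1/L,\ \tau_0/(4+4\Omega)\}$. Split $A$ into an inner part, supported in $\sigma\le2\tau_*$, and $\tau$-amplitudes $A_\tau$ with $\tau\gtrsim\tau_*$.

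For $\Lambda>L$, write $\psi_\Lambda=\Psi_y$ with $\|\Psi\|_{L^p}\lesssim\Lambda^{-1}\|\psi_\Lambda\|_{L^p}$. Then
$$T_k[A_\tau]\psi_\Lambda=-T_k[\partial_yA_\tau]\Psi-T_{k-1}[\Gamma_yA_\tau]\Psi. \tag{5.6}$$
Lemma 5.1 bounds this by $B\Omega^{-1}\tau^{-3\delta/2}\|\psi_\Lambda\|_{L^p}$, and the sum over $\tau\gtrsim\tau_*$ obeys (5.4). For $\Lambda=L$ we have $\Omega\approx\tau\approx1$, and Lemma 5.1 applies directly.

For the inner part, suppose first that $\tau_*>1/L$. Then $\tau_*\approx1/\Omega$ and $\Omega\lesssim L$. Use (5.5) once. The derivative costs $d\Lambda+\tau_*^{-2}\lesssim L\Omega$. By Lemma 5.1 the total is at most
$$B\sum_{\tau\lesssim\tau_*}\Omega\,\tau^{2-3\delta/2}\lesssim B\,\Omega^{3\delta/2-1}.$$

Suppose next that $\tau_*=1/L$, so that $\Omega\gtrsim L$. We use (5.6) again. For $k=0$ there are also boundary terms $\pm A\,\chi(\mathcal N/L)\Psi(y(x))$ on the two branches $y(x)$ of the cone. There $Q\approx1$ and $|y'(x)|=|\Gamma_x/\Gamma_y|\approx d$. By Bernstein's inequality these terms contribute
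$$d^{-1/q}\Lambda^{\delta-1}L^{(n-1)\delta}=d^{1/q}L^{n\delta-1}\Omega^{\delta-1}\lesssim B\,\Omega^{3\delta/2-1}.$$
This proves (5.4).

Finally, consider $F_0'$. Where $\min(\sigma,d)\le\tau_0$, write $F_0'=\Gamma_y^{-1}\partial_yF_0$, integrate by parts and apply (5.3). On the rest $d\approx\tau\approx1$. There Lemma 5.1 with $k=-1$ gives $Q^{-\vartheta}L^s\|\psi\|_{L^p}\lesssim Q^{-\vartheta}\|\psi\|_{H^{s,p}}$. $\square$

## 6. Proof of Theorem 0.2

**Proposition 6.1.** *Let $s>0$, $s\ge(n-\frac12)\delta$ and $\gamma<\min\{\gamma_*,\lambda/2\}$. Let $(P+\mathcal N^2)u=0$, with data $(\psi_0,\psi_1)=(u,u_t)|_{t=0}$ supported in a fixed compact subset of $\{\rho_2<\rho<\rho_1\}$. Then on the product of any section with $S^{n-1}$,*
$$\|u\|_{L^q}\le Ce^{-\gamma t}\big(\|\psi_0\|_{H^{s,p}}+\|\psi_1\|_{H^{s-1,p}}\big).$$

**Proof.** Fix a small $\varepsilon>0$. For $\nu\lesssim e^{\varepsilon t}$, sum Proposition 4.1 over an orthonormal basis of spherical harmonics. This costs $e^{C\varepsilon t}$, which is absorbed by using a slightly larger $\gamma$.

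For the other modes use
$$u=\int\partial_tR_{\mathcal N}\,c\psi_0\,dy+\int R_{\mathcal N}\,(c\psi_1+2b\,\partial_y\psi_0+b'\psi_0)\,dy.$$
Consider an angular Littlewood–Paley piece of frequency $L\ge4\tau_0^{-1}e^{\varepsilon t}$. By Corollary 3.4, replacing $R_\nu$ by $R^N_\nu$ causes an error $O(L^{C-N}e^{Ct})$. This is $O(e^{-\gamma t})$ for large $N$.

Split the range of $y$ smoothly into $O(1+t)$ intervals as in Section 5. On each, the localized $U_k$, $\partial_tU_k$ and $\Gamma_tU_k$ are amplitudes, by Propositions 1.3 and 3.3. Proposition 5.2 bounds each term, up to a power of $1+t$, by
$$d^{\,s-1/p}Q^{-\vartheta}=\exp\big(-\kappa(s-\tfrac1p)t_1-\lambda\vartheta(t-t_1)\big)\lesssim e^{-t\min\{\gamma_*,\lambda/2\}}.$$
This is uniform in $L$. Since $1<p\le2\le q<\infty$, the Littlewood–Paley inequalities sum the pieces without loss. $\square$

Take $\rho_2<1/r_2$ and $\rho_1>1/r_1$, and extend the data from $\Sigma$. As $t_0$ is arbitrary, Proposition 6.1 gives the sufficiency in (a). It gives the upper bound in (b) once we know that $\gamma_0\le\lambda/2$.

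For the lower bounds we use the data $(0,\psi/c)$. The solution is then $\mathcal S\psi=\int R_{\mathcal N}\psi\,dy$. Below $0\le\chi\in C_0^\infty(0,\infty)$ is not identically zero, and $\chi_0,\chi_1,\chi_2$ are nonnegative bump functions.

**Necessity in (a).** Let $t=2\pi/\sqrt{W_0}$. The line $\rho=\rho_0$ is a geodesic normal to the slices. So $\sigma=2\pi$ and $\sigma_x=\sigma_y=0$ at $x=y=\rho_0$. By Corollary 3.4 and the asymptotics of the Bessel functions,
$$R_\nu=(2\pi\nu\sigma D)^{-1/2}\big(\cos(\nu\sigma-\pi/4)+O(1/\nu)\big). \tag{6.1}$$
Let $\nu\approx L$ and $|x-\rho_0|,|y-\rho_0|\le\epsilon L^{-1/2}$, with $\epsilon$ small. Then $(-1)^nR_\nu\gtrsim L^{-1/2}$. Take
$$\psi=\chi_0\big(L^{1/2}(y-\rho_0)/\epsilon\big)\,\chi(\mathcal N/L)(\omega,\omega_0).$$
We have $|\langle\mathcal S\psi,\psi\rangle|\gtrsim L^{n-5/2}$ and $\|\psi\|_{H^{j,p}}\lesssim L^{j+(n-1)/q-1/(2p)}$ for real $j$. Hence $\mathcal A(t)\gtrsim L^{(n-1/2)\delta-s}$ for all large $L$, which proves (a).

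The next lemma is an example of Knapp type.

**Lemma 6.2.** *Let $s,\varepsilon>0$ and let $t$ be large. Let $y_0\in(\rho_+,\rho_-)$ stay away from $\rho_0$, and evaluate $d,Q$ at $y_0$. If $e^{\varepsilon t}\le L\le Q$, then*
$$d^{\,s-1/p}L^{n\delta/2-s}(L/Q)^{1/2}\lessapprox\mathcal A(t).$$

**Proof.** Since $Q$ is large, $|y_0-\rho_\pm|\gg e^{-\kappa_\pm t}$. So $(0,y_0)$ lies in the past of $(t,\rho_0)$. On the rectangle $|x-\rho_0|\le\epsilon$, $|y-y_0|\le\epsilon d$, Proposition 3.3 gives
$$\sigma=\alpha_1(x)+\alpha_2(y)+O(\epsilon^2/Q),\qquad d|\alpha_2'|\approx1,$$
where $\alpha_2(y)=\sigma(\rho_0,y)$ and $\alpha_1(x)=\sigma(x,y_0)-\sigma(\rho_0,y_0)$. Put
$$Z_\alpha=\sum_\ell\chi(\nu/L)e^{-i\nu\alpha}(\omega_1+i\omega_2)^\ell.$$
Summation by parts shows that $Z_\alpha$ is $O(L)$ and decays rapidly off a set of size $L^{-1}\times(L^{-1/2})^{n-2}$. Thus $\|Z_\alpha\|_{L^p}\lesssim L^{1-n/(2p)}$.

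With $\chi_1,\chi_2$ adapted to the rectangle, take
$$\psi=\partial_y\big(\chi_2(y)Z_{\alpha_2(y)}\big),\qquad\psi^*=\chi_1(x)Z_{-\alpha_1(x)}.$$
By interpolation between integer orders,
$$\|\psi\|_{H^{s-1,p}}\lessapprox(L/d)^sd^{1/p}L^{1-n/(2p)},\qquad\|\psi^*\|_{L^p}\lesssim L^{1-n/(2p)}.$$
By orthogonality,
$$\langle\mathcal S\psi,\psi^*\rangle=\sum_\ell\chi(\nu/L)^2\,\|(\omega_1+i\omega_2)^\ell\|_{L^2}^2\iint R_\nu\,\chi_1e^{-i\nu\alpha_1}\,\partial_y(\chi_2e^{-i\nu\alpha_2})\,dx\,dy.$$

Since $L\ge e^{\varepsilon t}$, formula (6.1) holds with the error $O((1+t)^C/L)$. Consider the term that contains $e^{i\nu\sigma}$ and the derivative of $e^{-i\nu\alpha_2}$. Its argument is within $O(\epsilon^2)$ of a constant independent of $\ell$. Its integral therefore has size $(L/Q)^{1/2}$. The other terms are smaller by a factor $O((1+t)^C/L)$; for those with $e^{-i\nu\sigma}$, integrate by parts in $y$.

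The squared norms in the sum are $\approx L^{-(n-2)/2}$. Hence $|\langle\mathcal S\psi,\psi^*\rangle|\gtrsim L^{2-n/2}(L/Q)^{1/2}$. Now divide by the two norms. $\square$

**Completion of the proof of Theorem 0.2.** Suppose that $\mathcal A(t)\lesssim e^{-\gamma t}$ for large $t$. Since $\Sigma$ is bounded and $p\le2\le q$, we have $\gamma\le\gamma_0$. We apply Lemma 6.2 in three ways.

- A fixed $y_0$ and $L=Q\approx e^{\lambda t}$ give $\gamma\le\lambda(s-n\delta/2)$.
- The choice $|y_0-\rho_\pm|=e^{-\kappa_\pm(1-\varepsilon)t}$ and $L=Q\approx e^{\varepsilon\lambda t}$ gives $\gamma\le\kappa_\pm(s-1/p)+O(\varepsilon)$.
- A fixed $y_0$ and $L=e^{\varepsilon t}$ give $\gamma\le\lambda/2+O(\varepsilon)$.

Let $\varepsilon\to0$. The first two choices show that $\gamma\le\gamma_*$. The third, used with $p=2$ and arbitrary $s$, shows that $\gamma_0\le\lambda/2$. $\square$

## 7. $L^p-L^q$ Estimates for the Equation with Source on Complete Slices

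We return to the original $b$ and $V$. In $\rho<\rho_+$ we use the static variable $\mathsf t$ and $\xi=\int_0^\rho d\rho/|W|$. The homogeneous equation becomes
$$u_{\xi\xi}-u_{\mathsf t\mathsf t}+|W|(\mathcal N^2+V)u=0,\qquad|W|V=\big(m^2-\tfrac{n^2-1}4\big)\xi^{-2}+O(1). \tag{7.1}$$
For small $h>0$, let $V_h=\chi_*(\xi/h)V$, where $\chi_*=0$ on $[0,\frac14]$ and $\chi_*=1$ on $[\frac12,\infty)$.

**Lemma 7.1.** *Let $u$ and $\tilde u$ solve (7.1) with $V$ and $V_h$, respectively, and coincide near $\xi=h$. Fix $\gamma\in\mathbb R$ and $\varepsilon>0$. Then, uniformly in $h$ and $0<\xi_0\le h/2$, with norms in $L^q(d\mathsf t\,d\omega)$,*
$$\Big\|\sup_{\xi_0\le\xi\le2\xi_0}e^{\gamma\mathsf t}|u-\tilde u|\Big\|\lesssim(h/\xi_0)^{a-\beta+\varepsilon}\sup_{0<\xi\le h}\|e^{\gamma\mathsf t}\tilde u(\xi)\|.$$

**Proof.** Multiply both solutions by $e^{\gamma\mathsf t}$ and normalize the last supremum to $1$. Decompose dyadically in $(-\partial_{\mathsf t}^2+\mathcal N^2)^{1/2}$ into frequencies $\Lambda\ge C/h$, with $C$ large. The first piece contains all lower frequencies. We keep the names $u,\tilde u$ for one piece.

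Let $\zeta$ be dual to $\mathsf t$, and let primes denote $\partial_\xi$. Then
$$\tilde u''+\Theta\tilde u=0,\qquad u''+(\Theta+\Upsilon)u=0,$$
where $\Theta=(\zeta+i\gamma)^2+|W|(\nu^2+V_h)$ and $\Upsilon=|W|(V-V_h)$. We have $\|\tilde u\|\lesssim1$ and $\|\tilde u''\|\lesssim\Lambda^2$, hence $\|\tilde u'\|\lesssim\Lambda$. We claim that
$$\|u-\tilde u\|+\Lambda^{-1}\|u'-\tilde u'\|\lesssim(\xi\Lambda)^{-1},\qquad1/\Lambda\le\xi\le h. \tag{7.2}$$

For the first piece this is Gronwall's inequality. For the others, $\operatorname{Re}\Theta\approx|\Theta|\approx\Lambda^2$. Put $A_0=1$ and
$$B_j=\frac1{2\sqrt\Theta}\int_h^\xi\frac{A_j''+\Upsilon A_j}{\sqrt\Theta},\qquad A_{j+1}=-\frac12\int_h^\xi(B_j''+\Upsilon B_j).$$
Then $A_j=O((\xi\Lambda)^{-2j})$ and $\Lambda B_j=O((\xi\Lambda)^{-2j-1})$. These bounds are stable under $\xi\partial_\xi$, $\Lambda\partial_\zeta$ and $\Lambda^2\partial_{\nu^2}$. So they also hold for the norms of the multipliers on $L^q$. Differentiation gives
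$$(\partial_\xi^2+\Theta+\Upsilon)\sum_{j\le N}(A_j\tilde u+B_j\tilde u')=(B_N''+\Upsilon B_N)\tilde u',$$
and the right side has norm $O(\xi^{-2}(\xi\Lambda)^{-2N-1})$.

Consider the propagator of $(u,u'/\Lambda)$ from $\xi'$ down to $\xi\ge1/\Lambda$. Its symbol is bounded by the energy inequality, because
$$\int_{1/\Lambda}^h\Big(\frac{|\Upsilon|+|\operatorname{Im}\Theta|}\Lambda+\frac{|\Theta'|}{\Lambda^2}\Big)d\xi\lesssim1.$$
Each derivative $\Lambda\partial_\zeta$ or $\Lambda^2\partial_{\nu^2}$ costs $O(\xi'\Lambda)$. So its norm on $L^q$ is $O((\xi'\Lambda)^C)$. Duhamel's formula with large $N$ proves (7.2).

For $\xi\le1/\Lambda$ the equation reads
$$\big((\xi\partial_\xi)^2-\xi\partial_\xi+m^2-\tfrac{n^2-1}4\big)u=O(\xi^2\Lambda^2)u\quad\text{in }L^q.$$
Its indicial roots $\frac12\pm\sqrt{n^2/4-m^2}$ have real parts at least $\beta-a$. Gronwall's inequality gives $\|u\|+\|\xi u'\|\lesssim(\xi\Lambda)^{\beta-a-\varepsilon}$. The same bound holds for $\tilde u$, since $\beta\le a$.

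Finally, for $e=u-\tilde u$ use $\sup|e|^q\le\xi_0^{-1}\int|e|^q+q\int|e|^{q-1}|e'|$ on $[\xi_0,2\xi_0]$. The piece contributes $(\xi_0\Lambda)^{1/q-1}$ if $\xi_0\Lambda\ge1$, and $(\xi_0\Lambda)^{\beta-a-\varepsilon}$ otherwise. Summation over $\Lambda$ gives the lemma. $\square$

We also need the classical local estimate [3, 11]. For a wave equation with smooth coefficients and $s\ge\frac{n+1}2\delta$,
$$\|\phi(t)\|_{L^q}\le Ct^{-(n\delta-s)_+}\|\varphi\|_{s,p},\qquad0<t\le t_0. \tag{7.3}$$
Here $t_0$ depends only on bounds for the metric, and $C$ on bounds for all the coefficients. By scaling, $t_0$ may be any fixed number if the metric is close enough to the Minkowski metric in $C^\infty$.

**Proof of Theorem 0.3.** The equation is invariant under translation in $t$, so by Duhamel's principle we may take $F=0$.

For large $r$ a slice is given by $\mathsf t=t+\log\rho+O(1)$, with a remainder that is smooth in $\rho$. The shell $R^{-1}\le\xi\le2R^{-1}$ is thus a graph over an interval where $\mathsf t=t-\log R+O(1)$. All derivatives of this graph are $O(1/R)$, and
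$$\|\phi\|_{L^q(\text{shell})}\approx R^{n/q-a}\|u\|_{L^q(\text{graph},\,d\mathsf t\,d\omega)}. \tag{7.4}$$
We split the data at a large radius $R_0$.

*Data in $r\le2R_0$.* For $t\le t_0$ use (7.3). For $t\ge t_0$, any bounded range of $r$ is covered by Proposition 6.1.

For the distant shells, take $\rho_2<1/(2R_0)$, and take $h$ so that $\xi\le h$ implies $\rho\le\rho_2/2$. Let $\tilde u$ be the solution with the potential $V_h$. The altered time of Section 3 differs from $\mathsf t$ by a function smooth up to $\rho=0$. So the shells, and the unit pieces of the lines $\xi=\text{const}\le h$, are sections of kind (B) wherever $\tilde u\ne0$.

Apply Proposition 6.1 with a rate slightly above $\gamma$, and then Lemma 7.1 and (7.4). We get
$$\|\phi\|_{L^q(\text{shell})}\lesssim e^{-\gamma t}R^{\gamma+n/q-\beta+\varepsilon}\|\varphi\|_{s,p}.$$
This is summable over dyadic $R$ when $\varepsilon$ is small.

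*Data in $r\ge R_0$.* First let the data be supported in a unit ball at radius $R'$. Dilate $\xi$, $\mathsf t$ and normal coordinates on the sphere by $R'$, centering the last two at the ball. As $R'\to\infty$, the metric $R'^2(\hat g+d\omega^2)$ tends to the Minkowski metric in $C^\infty$ on bounded sets. The slice at time $t$ becomes $R'\xi=e^{-t}(1+o(1))$. So (7.3) settles $t\le1$.

With $h=1/(2R')$, the rescaled potential $R'^{-2}V_h$ is bounded in $C^\infty$. Hence (7.3) gives
$$\|\tilde u\|_{L^q(d\mathsf t\,d\omega)}\lesssim R'^{\,a-n/q}\|\varphi\|_{s,p}$$
on the hypersurfaces $\xi=\text{const}\le h$ and on the slices with $t\ge1$. Lemma 7.1 without weight, and (7.4) with $R\approx R'e^t$, yield
$$\|\phi(t)\|_{L^q}\lesssim e^{(n/q-\beta+\varepsilon)t}\|\varphi\|_{s,p}.$$

For general data use a partition of unity into unit balls. Each piece of the solution stays within $O(1/R')$ of its ball in the variables $(\mathsf t,\omega)$. So the supports have bounded overlap. The norms of the localized data are $p$-summable, and $p\le q$. The estimate follows.

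*Sharpness.* Theorem 0.2 shows that $\gamma\le\gamma_*$ is necessary.

Let $m^2\le(n^2-1)/4$. Prescribe smooth radial data on a line $\xi=h$, supported close to its intersection with $t=0$. The solution has smooth compactly supported data at $t=0$, and bounded support in $\mathsf t$ for $\xi\le h$. The integral $\int u\,d\mathsf t$ solves the ordinary differential equation obtained from (7.1), with arbitrary Cauchy data. The smaller indicial root is $\beta-a$, so we can arrange that $|\int u\,d\mathsf t|\gtrsim\xi^{\beta-a}$.

Averaging over $\xi\approx e^{-t}$, we find a slice at a time $t+O(1)$ on which $\|u\|_{L^q}\gtrsim e^{(a-\beta)t}$. By (7.4), $\|\phi\|_{L^q}\gtrsim e^{(n/q-\beta)t}$ there. Hence $\gamma\le\beta-n/q$ is also necessary. $\square$
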